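\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Interpolation and non-reduced components]{Components of the Hilbert scheme of smooth space curves using quartic sections: interpolation and non-reducedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C05; Secondary 14H50}
\keywords{Hilbert scheme of curves, non-reduced component, interpolation, normal bundle}

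\begin{document}

\begin{abstract}
We prove a criterion for non-reducedness that applies to every component of the Hilbert scheme of smooth curves of degree $d$ and genus $g$ in $\PP^3$. If the curves of a component do not pass through $2d$ general points, then either the component is non-reduced, or its general curve lies on a normal surface of degree $s$ with $s^2<d$. More precisely, the curves of a generically reduced component pass through at least $\min\{2d,2s^2+1\}$ general points, where $s$ is the least degree of a surface containing the general curve. We also bound from below the difference between the dimension of the tangent space and the dimension of the component. There is no assumption on $d$, on $g$, or on the dimension of the component.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{I}_{d,g,r}$ be the part of the Hilbert scheme of $\PP^r$ formed by the irreducible components whose general member is a smooth, connected, non-degenerate curve of degree $d$ and genus $g$. For such a component $\HH$, with general member $C$, put
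\[
 \varepsilon(\HH):=h^0(C,N_C)-\dim\HH ,
\]
where $N_C$ is the normal bundle. The Hilbert scheme is generically reduced along $\HH$ exactly when $\varepsilon(\HH)=0$. Otherwise $\HH$ is called \emph{non-reduced}.

For $r=3$ one has $\chi(N_C)=4d$, so every component has dimension at least $4d$, whatever the genus. Passing through a point imposes two conditions on a space curve. One therefore expects the curves of every component to pass through $2d$ general points. Write $m(\HH)$ for the largest number of general points of $\PP^3$ that lie on a curve of $\HH$, and $s(\HH)$ for the least degree of a surface containing the general curve of $\HH$.

The number of general points on a space curve was studied by Perrin \cite{Per87}. For the component that dominates $\mathcal{M}_g$ it was determined by Atanasov \cite{Ata14} when $d\ge g+3$, and by Vogt in general. Larson and Vogt \cite{LV23} then treated this component in every $\PP^r$.

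\begin{theoremA}[\cite{Vog18}]
Assume that $4d-3g-12\geq 0$, and let $\HH$ be the component of $\mathcal{I}_{d,g,3}$ that dominates $\mathcal{M}_g$. Then $m(\HH)=2d$, unless $(d,g)=(5,2)$ or $(6,4)$, where $m(\HH)=9$.
\end{theoremA}

Our main result concerns all components. It says that a shortage of general points has only two possible causes: a normal surface of low degree, or nilpotents in the Hilbert scheme. For an integral surface $\Sigma\subset\PP^3$ of degree $s$, let $\pi$ be the geometric genus of a general plane section and $q$ the irregularity of a resolution, and set
\[
 \nu(\Sigma):=6s+4\pi-3-q .
\]
If $\Sigma$ is normal and $q=0$, then $\nu(\Sigma)=2s^2+1$.

\begin{theoremB}
Let $d$ and $g$ be arbitrary, and let $\HH$ be an irreducible component of $\mathcal{I}_{d,g,3}$ such that $m:=m(\HH)<2d$. Then:
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*]
\item a general curve of $\HH$ lies on an integral surface $\Sigma$ which, as the curve varies, moves in a family of dimension $m$;
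\item $\varepsilon(\HH)\geq \min\{2d,\nu(\Sigma)\}-m$;
\item if $\HH$ is generically reduced, then $\Sigma$ is normal, has $q=0$ and has degree $s=s(\HH)$. The surfaces of the family cut out a dense subset of $|\OO_S(s)|$ on a general quartic $S$, and
\[
 2s^2+1\leq m<2d .
\]
\end{enumerate}
Consequently, every generically reduced component of $\mathcal{I}_{d,g,3}$ satisfies
\begin{equation}\label{eq:main}
 m(\HH)\geq \min\{\,2d,\ 2s(\HH)^2+1\,\},
\end{equation}
and every component with $d\leq s(\HH)^2$ and $m(\HH)<2d$ is non-reduced.
\end{theoremB}

The first non-reduced component, in $\mathcal{I}_{14,24,3}$, is due to Mumford \cite{Mum62}. Further ones in $\PP^3$ appear in \cite{GP82,Kle87,Ell87,KO15}, among other papers. In higher-dimensional spaces they exist by Vakil's theorem \cite{Vak06}, and Choi, Iliev and Kim \cite{CIK22} constructed explicit ones with $\varepsilon=1$ from double covers lying on cones. In the explicit examples one describes a particular family, computes $h^0(N_C)$, and then proves that the family is a component. Theorem B goes in the opposite direction. It starts from an unknown component and derives geometric consequences from its reducedness.

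Section \ref{sec:remarks} contains three applications. A component is non-reduced if its general curve lies on a non-normal or irregular surface $\Sigma$ with $\nu(\Sigma)\le 2d$ and is not contained in $\Sing\Sigma$ (Corollary \ref{cor:surface}). On a component with $H^1(N_C)=0$ and $d\le s(\HH)^2$, the general curve has semistable normal bundle (Corollary \ref{cor:stable}). Finally, non-reducedness can sometimes be read off from a lower bound on the dimension, without knowing the general curve (Corollary \ref{cor:dim}). Our criterion is sufficient but not necessary, and it is special to $\PP^3$; see Remark \ref{rem:limits}.

The proof of Theorem B is given in Section \ref{sec:proof} and has three steps. We first produce the surface $\Sigma$. We then show that, if $\HH$ is generically reduced, the curves $\Sigma\cap S$ move on a general quartic $S$ in a family of the largest possible dimension $\nu(\Sigma)$. In the last step we show that only normal surfaces with $q=0$ can do this. Section \ref{sec:prelim} explains the idea and proves two lemmas on curves.

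We work over $\mathbb{C}$ and use generic smoothness freely. Families and components are given their reduced structure. For a morphism $\mu:Z\to\PP^n$, the twist of a sheaf $\mathcal{F}$ by $\mu^*\OO(j)$ is written $\mathcal{F}(j)$. If $Z$ is smooth and $\mu$ is generically an immersion, $N_\mu=\mu^*T_{\PP^n}/T_Z$ is the normal sheaf.

\section{Motivation and preliminary results}\label{sec:prelim}

A smooth quartic $S=\{Q=0\}$ carries a symplectic form $\omega=\Res_S(\Omega/Q)$, where $\Omega$ is a generator of $H^0(K_{\PP^3}(4))$. As $C$ moves in $\HH$, the $4d$ points of $C\cap S$ describe an isotropic subvariety of the $8d$-dimensional symmetric product of $S$. If $\HH$ is generically reduced, this subvariety has the maximal dimension $4d$. Suppose now that $C$ lies on a surface $\Sigma$ that has few parameters. Then most of the motion of $C\cap S$ must take place along the curve $\Sigma\cap S$, and we shall see that Hodge theory limits this motion.

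Let $\mu:C\to\PP^3$ be a morphism from a smooth projective curve, possibly disconnected, that is non-constant on each component. Contraction with $\Omega$ defines an alternating pairing
\[
 [\ ,\ ]:N_\mu\times N_\mu\longrightarrow K_C(4),
\]
which is perfect wherever $\mu$ is an immersion. The following lemma is the version for curves of an observation of Tyurin; see \cite{Bea19} and \cite[\S 2]{IM07}. It is important for us that part (b) does not require $H^1(N_C)=0$.

\begin{lemma}\label{lem:lagr}
Suppose that $\Gamma=\mu^{*}S$ is a reduced divisor.
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=*]
\item For $n,n'\in H^0(N_\mu)$ we have $\sum_{p\in\Gamma}\Res_p\big([n,n']/Q\big)=0$. Equivalently, if the fibre of $N_\mu$ at $p$ is identified with $T_{\mu(p)}S$, then
\[
 \sum_{p\in\Gamma}\omega\big(n(p),n'(p)\big)=0 .
\]
\item If $\mu$ is an embedding of degree $d$, the restriction $H^0(N_C)\to H^0(N_C|_\Gamma)$ has rank $4d$.
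\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the residue theorem. For (b), the pairing gives $N_C^\vee\otimes K_C\cong N_C(-4)$. By Serre duality the rank equals
\[
 h^0(N_C)-h^0(N_C(-4))=h^0(N_C)-h^1(N_C)=4d. \qedhere
\]
\end{proof}

The next lemma will be used to rule out double curves.

\begin{lemma}\label{lem:pairs}
Let $\mu:Y\to\PP^2$ be the normalization of an irreducible nodal curve of degree at least $3$. Let $Z\subset Y\times Y$ be the set of ordered pairs of distinct points with the same image. Then $Z$ imposes independent conditions on $H^0(K_Y(2))\otimes H^0(K_Y(1))$.
\end{lemma}

\begin{proof}
The diagonal of $\PP^2\times\PP^2$ is the zero scheme of a section of $\OO(1)\boxtimes T_{\PP^2}(-1)$. The pull-back of this section to $Y\times Y$ vanishes on the diagonal $\delta$, so it gives a section of
\[
 G=\big(\OO_Y(1)\boxtimes\mu^*T_{\PP^2}(-1)\big)(-\delta).
\]
The zero scheme of the latter is the reduced set $Z$, because $\mu$ is an immersion and the branches at each node are transversal. Put $L=K_Y(2)\boxtimes K_Y(1)$. Since $\Omega_{\PP^2}(2)\cong T_{\PP^2}(-1)$, the Koszul complex twisted by $L$ reads
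\[
 0\to K_{Y\times Y}(2\delta)\to W(\delta)\to I_Z\otimes L\to 0,
 \qquad W=K_Y(1)\boxtimes\big(K_Y\otimes\mu^*T_{\PP^2}(-1)\big).
\]
By Serre duality $H^2(K_{Y\times Y}(2\delta))=0$. The curve is not a line, so the Euler sequence gives $H^0(\mu^*\Omega_{\PP^2}(1))=0$, and hence also $H^0(\mu^*\Omega_{\PP^2})=0$. The first vanishing, together with $H^1(K_Y(1))=0$, gives $H^1(W)=0$. The second gives $H^1(W(\delta)|_\delta)=H^1(K_Y\otimes\mu^*T_{\PP^2})=0$. Thus $H^1(W(\delta))=0$, and so $H^1(I_Z\otimes L)=0$.
\end{proof}

\section{Families of surfaces and proof of Theorem B}\label{sec:proof}

\subsection{A few facts about surfaces in $\PP^3$}\label{sec:facts}

Let $B\subset|\OO_{\PP^3}(s)|$ be an irreducible family of integral surfaces. After shrinking $B$, we may assume that it is smooth and that its members have a simultaneous resolution. Let $\Sigma$ be a general member, and let $f:X\to\Sigma\subset\PP^3$ be its resolution. Write $\nu=\nu(\Sigma)$ and $\mathcal{A}=f_*K_X$. The Kawamata--Viehweg and Grauert--Riemenschneider theorems \cite[\S4.3]{Laz04} give
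\begin{equation}\label{eq:van}
 H^i(\mathcal{A}(j))=H^i(K_X(j))=0\qquad\text{for } i>0,\ j>0 .
\end{equation}
By Castelnuovo--Mumford regularity, $\mathcal{A}(j)$ is globally generated for $j\geq 3$.

The rule $n\mapsto f^*(\iota_n\Omega)$ defines a map $N_f\to K_X(4)$, which is an isomorphism wherever $f$ is an immersion. The composition
\[
 T_{[\Sigma]}B\longrightarrow H^0(N_f)\longrightarrow H^0(K_X(4))
\]
is injective. We denote its image by $T_B$.

Let $S=\{Q=0\}$ be a general quartic. Then $D=f^{-1}(S)$ is smooth and irreducible, and it is the normalization of $\Sigma\cap S$. By adjunction its genus is $6s+4\pi-3$. With $\rho_Q(\eta)=\Res_D(\eta/Q)$, the vanishing \eqref{eq:van} gives an exact sequence
\begin{equation}\label{eq:res}
 0\to H^0(K_X)\xrightarrow{\ Q\ }H^0(K_X(4))\xrightarrow{\ \rho_Q\ }H^0(K_D)\to H^1(K_X)\to 0 .
\end{equation}
Put
\[
 V_0=\operatorname{im}\rho_Q,\qquad V=\rho_Q(T_B)\subset V_0,\qquad v=\dim V .
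\]
Then $\dim V_0=\nu$. On the smooth locus of $\Sigma\cap S$, contraction with $\omega$ identifies normal vector fields in $S$ with $1$-forms. Under this identification, $V$ is the tangent space to the image of $B$ in $|\OO_S(s)|$. Thus $v$ is the dimension of that image, and $v\le\min\{\dim B,\nu\}$.

We need a weak form of the irreducibility of the vanishing cohomology of $D$; compare \cite{CvdG92}. Since $f$ may ramify and may contract curves, we include a proof.

\begin{lemma}\label{lem:periods}
Fix $0\neq\eta_0\in H^0(K_X(4))$. There is a Zariski dense set of quartic forms $Q$ for which $D$ is smooth and the following holds: if $\gamma\in H_1(D,\QQ)$ and $\int_\gamma\rho_Q(\eta_0)=0$, then $\int_\gamma\alpha=0$ for all $\alpha\in V_0$.
\end{lemma}

\begin{proof}
Let $U$ be a dense Zariski open set of quartic forms over which the curves $D$ form a smooth family. Trivialize their homology over a small ball in $U$. Each rational class $\gamma$ gives a holomorphic function $Q\mapsto\int_\gamma\rho_Q(\eta_0)$ on the ball. Remove the zero sets of those functions that are not identically zero. There are countably many of them, so what remains is dense in the ball. Take $Q$ there, and suppose that $\int_\gamma\rho_Q(\eta_0)=0$. Then this period vanishes on the whole ball.

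Let $X^\circ=X\setminus D$, and let $\tau\in H_2(X^\circ,\QQ)$ be the tube over $\gamma$. For $Q'$ near $Q$ and $\eta\in H^0(K_X(4))$,
\[
 \int_\tau\eta/Q'=2\pi i\int_\gamma\rho_{Q'}(\eta).
\]
Let $R$ be the coordinate ring of the affine surface $\Sigma\setminus S$, and let $\widetilde R=H^0(\OO_{X^\circ})$ be its normalization. Integration over $\tau$ is a linear form $\varphi$ on the finitely generated $\widetilde R$-module $M=H^0(K_{X^\circ})$. The ring $R$ is generated by the fractions $Q'/Q$. Differentiating the identity $\int_\tau\eta_0/Q'=0$ repeatedly with respect to $Q'$, we therefore obtain $\varphi(R\cdot\eta_0/Q)=0$. The conductor of $R\subset\widetilde R$ is non-zero, so the submodule
\[
 M_0=\{\beta\in M:\ \varphi(\widetilde R\beta)=0\}
\]
is non-zero.

If $\theta$ is a regular vector field on $X^\circ$ and $h\in\widetilde R$, the Lie derivative satisfies
\[
 h\,L_\theta\beta=d\big(\iota_\theta(h\beta)\big)-\theta(h)\beta .
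\]
Since $\varphi$ kills exact forms, $M_0$ is stable under $L_\theta$. The morphism $X^\circ\to\Spec\widetilde R$ is an isomorphism over the complement of a finite set. At a point of this complement the global vector fields span the tangent space, so an element of $M_0$ with the least order of vanishing there does not vanish. Hence $M/M_0$ has finite length, and it is killed by an ideal $\mathfrak a\subset R$ of finite colength.

For $Q'$ near $Q$ put $h=1-Q'/Q$. Then
\[
 \int_\tau\eta/Q'=\sum_{j\geq0}\varphi(h^j\eta/Q)=\varphi\big((1-h)^{-1}\eta/Q\big),
\]
where the inverse is taken in the finite-dimensional algebra $R/\mathfrak a$. This is a rational function of $Q'$, so it is unchanged by analytic continuation in $U$. Therefore every form in $V_0$ has period zero on $\gamma-\sigma\gamma$, for each $\sigma$ in the monodromy group.

By \eqref{eq:van} and Serre duality, $H^1(X,\QQ)$ injects into $H^1(D,\QQ)$. Let $E$ be its orthogonal complement. The decomposition $H^1(D,\QQ)=H^1(X,\QQ)\oplus E$ is preserved by monodromy. The last map in \eqref{eq:res} is dual to $H^1(\OO_X)\to H^1(\OO_D)$, so $E^{1,0}=V_0$. Identify homology and cohomology by Poincar\'e duality. A rational class is then orthogonal to $V_0$ if and only if its component in $E$ is zero. We conclude that the component $\gamma_E$ of $\gamma$ is monodromy invariant.

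The universal curve in $X\times|\OO_{\PP^3}(4)|$ is a projective bundle over $X$. By the global invariant cycle theorem \cite[\S 4.3]{Voi03}, all invariant classes therefore lie in $H^1(X,\QQ)$. Thus $\gamma_E=0$, as required.
\end{proof}

\subsection{Proof of Theorem B}

Let $\HH$ be a component of $\mathcal{I}_{d,g,3}$, and write $\varepsilon=\varepsilon(\HH)$. We say that a family $B$ as in \S\ref{sec:facts} \emph{carries} $\HH$ if there is an irreducible variety $P\subset\HH\times B$, dominating both factors, that consists of pairs $(C,\Sigma)$ with $C\subset\Sigma$ and $C\not\subset\Sing\Sigma$. We prove the following three statements.

\begin{itemize}[leftmargin=*]
\item[] \textbf{Step I.} If $m=m(\HH)<2d$, then $\HH$ is carried by a family $B$ of dimension $m$.
\item[] \textbf{Step II.} Every family $B$ that carries $\HH$ satisfies $v+\varepsilon\geq\min\{2d,\nu\}$.
\item[] \textbf{Step III.} If a family $B$ satisfies $v=\nu$, then $\Sigma$ is normal and $q=0$.
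\end{itemize}

They imply the theorem as follows. Step I gives (i). Since $v\le\dim B=m$, Step II gives (ii). Suppose that $\varepsilon=0$. As $v\le m<2d$, Step II forces $v=\nu$. By Step III, $\Sigma$ is normal with $q=0$, and
\[
 v=\nu=2s^2+1=\dim|\OO_S(s)| .
\]
Hence $2s^2+1\le m<2d$, and $d>s^2$. By B\'ezout's theorem $C$ lies on no surface of smaller degree, so $s=s(\HH)$. This proves (iii).

\subsection*{Step I: Construction of the surface}

The argument is of Terracini type. Replace $\HH$ by a smooth dense open subset that parametrizes smooth curves. Let $\mathcal{C}_n$ be the $n$-fold fibre product of the universal curve, with its evaluation map $e_n:\mathcal{C}_n\to(\PP^3)^n$. Let $T\subset H^0(N_C)$ be the tangent space to $\HH$ at $[C]$.

At a general point $(C,p_1,\dots,p_n)$ the fibre of $e_n$ is smooth. It embeds in $\HH$, and its tangent space is
\[
 T(p_1,\dots,p_n)=\{t\in T:\ t(p_1)=\dots=t(p_n)=0\}.
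\]
Let $Z(p_1,\dots,p_n)$ be the component of this fibre through $[C]$. Since $e_m$ is dominant,
\[
 \dim Z(p_1,\dots,p_m)=\dim\HH-2m\geq4d-2m\geq2 .
\]
Since $e_{m+1}$ is not dominant, the curves of $Z(p_1,\dots,p_m)$ sweep out an irreducible surface $\Sigma(p_1,\dots,p_m)$. For the same reason, evaluation of $T(p_1,\dots,p_m)$ at $p_{m+1}$ has rank at most one. Hence $Z(p_1,\dots,p_{m+1})$ has positive dimension.

The curves of $Z(p_1,\dots,p_{m+1})$ thus sweep out a surface, which lies in both $\Sigma(p_1,\dots,p_m)$ and $\Sigma(p_2,\dots,p_{m+1})$. So these two surfaces coincide. Changing the points one at a time, we see that $\Sigma=\Sigma(p_1,\dots,p_m)$ depends only on $C$. We obtain a rational map $\HH\dashrightarrow|\OO_{\PP^3}(s)|$, where $s=\deg\Sigma$. Let $B$ be its image and $P$ its graph.

Let $W$ be the component through $[C]$ of the fibre of this map. It contains $Z(p_1,\dots,p_m)$ for general $p_i\in C$. Its curves sweep out $\Sigma$, and $C$ is general among them, so $C\not\subset\Sing\Sigma$. Thus $B$ carries $\HH$. The tangent space of $W$ at $[C]$ consists of sections of the line bundle $\ker(N_C\to\OO_C(s))$, where the map is given by the equation of $\Sigma$. In particular
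\begin{equation}\label{eq:tangent}
 0\ne T(p_1,\dots,p_m)\subset T_{[C]}W\subset H^0\big(\ker(N_C\to\OO_C(s))\big).
\end{equation}
General points impose independent conditions on a space of sections of a line bundle as long as a non-zero section remains. Therefore $\dim W\geq m+(\dim\HH-2m)$, that is, $\dim B\le m$. The reverse inequality holds because the surfaces of $B$ pass through $m$ general points. This completes Step I.

\subsection*{Step II: Dimension of the family of quartic sections}

The curves of $\HH$ cover $\PP^3$, so $\dim B>0$. Choose a general point $y=(C,\Sigma)\in P$ and an element $0\neq\eta_0\in T_B$. Then choose a general $Q$ that satisfies Lemma \ref{lem:periods} for $\eta_0$. We may assume the following:
\begin{itemize}[leftmargin=*]
\item $S$ is smooth and meets $C$ transversally at smooth points of $\Sigma\cap S$;
\item near $y$, the two projections of $P$ and the map $r:P\to|\OO_S(s)|$, $(C',\Sigma')\mapsto\Sigma'\cap S$, are smooth morphisms onto smooth varieties.
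\end{itemize}
Let $\Phi$ be an irreducible Zariski open neighbourhood of $y$ in the fibre of $r$, small enough that these properties hold at all of its points. For $(C',\Sigma')\in\Phi$, the set $\Gamma'=C'\cap S$ is a divisor of degree $4d$ on the fixed curve $D$. We get a morphism
\[
 a:\Phi\longrightarrow D^{(4d)},\qquad k:=\dim a(\Phi).
\]

By Lemma \ref{lem:lagr}(b), restriction to $C\cap S$ has rank at least $4d-\varepsilon$ on the tangent space of $\HH$, and hence on $T_yP$. The subspace $T_y\Phi\subset T_yP$ has codimension $v$. Therefore
\begin{equation}\label{eq:k1}
 k\geq4d-\varepsilon-v .
\end{equation}

Let $y'=(C',\Sigma')\in\Phi$, $t\in T_{y'}P$ and $t'\in T_{y'}\Phi$. Denote by $t(p),t'(p)\in T_pS$ the corresponding velocities of a point $p\in\Gamma'$. The vector $t'(p)$ is tangent to $D$. Since $p$ stays on $\Sigma'\cap S$, the class of $t(p)$ modulo $T_pD$ is the value at $p$ of the normal vector field $dr(t)$. If $\alpha\in V$ is the $1$-form corresponding to $dr(t)$, it follows that $\omega(t(p),t'(p))=\alpha(t'(p))$. Every $\alpha\in V$ arises in this way, because $r$ is smooth at $y'$. Lemma \ref{lem:lagr}(a) now gives
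\begin{equation}\label{eq:abel}
 \sum_{p\in\Gamma'}\alpha\big(t'(p)\big)=0\qquad\text{for all } y'\in\Phi,\ t'\in T_{y'}\Phi
\end{equation}
and all $\alpha\in V$.

Let $A$ be the abelian subvariety of the Jacobian of $D$ generated by the classes $a(y')-a(y)$, $y'\in\Phi$. Regard holomorphic $1$-forms on $D$ as invariant forms on the Jacobian. A form $\alpha$ satisfies \eqref{eq:abel} if and only if it restricts to zero on $A$, that is, if and only if its periods on $H_1(A,\QQ)\subset H_1(D,\QQ)$ vanish. This is the case for $\rho_Q(\eta_0)\in V$. By Lemma \ref{lem:periods}, relation \eqref{eq:abel} therefore holds for all $\alpha\in V_0$.

Now let $y'\in\Phi$ be general, and consider the evaluation map
\[
 V_0\longrightarrow\bigoplus_{p\in\Gamma'}T_p^*D .
\]
By \eqref{eq:abel} its image annihilates the $k$-dimensional tangent space of $a(\Phi)$, so its rank is at most $4d-k$. On the other hand, a $k$-dimensional subvariety of $D^{4d}$ dominates $D^k$ under some coordinate projection. So $\Gamma'$ contains $k$ general points of $D$, and the rank is at least $\min\{k,\nu\}$. Thus
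\begin{equation}\label{eq:k2}
 \min\{k,\nu\}\leq4d-k .
\end{equation}

If $k\le2d$, then \eqref{eq:k1} gives $v+\varepsilon\geq2d$. If $k>2d$, then \eqref{eq:k2} and \eqref{eq:k1} give $\nu\le4d-k\le v+\varepsilon$. This completes Step II.

\subsection*{Step III: Normality and regularity of the surface}

Assume that $v=\nu$. We may suppose that $s\geq3$. By \eqref{eq:res}, for general $Q$,
\begin{equation}\label{eq:max}
 H^0(K_X(4))=T_B+Q\cdot H^0(K_X).
\end{equation}

\begin{lemma}\label{lem:normal}
The surface $\Sigma$ is normal.
\end{lemma}

\begin{proof}
Suppose not. Then the union $\Delta$ of the one-dimensional components of $\Sing\Sigma$ is non-empty. Let $\mu:\widetilde\Delta\to\PP^3$ be its normalization. Since $\Sigma$ is general in $B$, the map $\mu$ deforms with $\Sigma$, and so do the curves of $X$ that map onto components of $\Delta$. Hence each $\eta\in T_B$ determines a section $n_\eta\in H^0(N_\mu)$. If $x$ is a general point of a component of $\Delta$ and $f^{-1}(x)=\{x_1,\dots,x_l\}$, then
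\begin{equation}\label{eq:sheets}
 \eta(x_i)=(df_{x_i})^*\big(\iota_{n_\eta(x)}\Omega\big),\qquad i=1,\dots,l .
\end{equation}

Take $x\in\Delta\cap S$. Since $\mathcal{A}(4)$ is globally generated and $f$ is finite over $x$, the space $H^0(K_X(4))$ maps onto the sum of the fibres of $K_X(4)$ at $x_1,\dots,x_l$. By \eqref{eq:max} the subspace $T_B$ does so too. By \eqref{eq:sheets} this map factors through the two-dimensional normal space of $\Delta$ at $x$. It follows that $f$ is an immersion at each $x_i$, that $l\le2$, and that the tangent planes of the sheets are distinct. As $x$ is a singular point, $l=2$. So $\Sigma$ has two smooth transversal sheets along a dense open subset $\Delta^\circ\subset\Delta$.

On $\Delta^\circ$, formula \eqref{eq:sheets} now defines a section $n_\eta$ of $N_\mu(j-4)$ for every $\eta\in H^0(K_X(j))$. This is compatible with multiplication by homogeneous polynomials. We claim that
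\begin{equation}\label{eq:iso}
 \sum_{x\in\Delta\cap S}\Res_x\frac{[n_\eta,n_{\eta'}]}{Q}=0\qquad\text{for all }\eta,\eta'\in H^0(K_X(4)).
\end{equation}
For $\eta,\eta'\in T_B$ this is Lemma \ref{lem:lagr}(a) applied to $\mu$. If $\eta$ or $\eta'$ is divisible by $Q$, every term is zero. So the claim follows from \eqref{eq:max} when $Q$ is general. By continuity it holds for every quartic that meets $\Delta$ transversally and only in $\Delta^\circ$.

Apply \eqref{eq:iso} to a product $Q=\ell\,\ell_1\ell_2\ell_3$ of general linear forms. Take $\eta=\ell_1\alpha$ and $\eta'=\ell_2\ell_3\beta$, with $\alpha\in H^0(K_X(3))$ and $\beta\in H^0(K_X(2))$. Only the points on the plane $\ell=0$ contribute. In local trivializations we obtain
\begin{equation}\label{eq:relation}
 \sum_{x\in\Delta\cap\{\ell=0\}}c_x\big(\alpha(x_1)\beta(x_2)-\alpha(x_2)\beta(x_1)\big)=0,
\end{equation}
with constants $c_x\neq0$ that do not depend on $\alpha$ and $\beta$.

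The curve $Y=f^{-1}\{\ell=0\}$ is the normalization of an irreducible nodal plane curve, whose nodes are the points $x$ in \eqref{eq:relation}. By \eqref{eq:van}, the restriction maps
\[
 H^0(K_X(3))\to H^0(K_Y(2)),\qquad H^0(K_X(2))\to H^0(K_Y(1))
\]
are surjective. So \eqref{eq:relation} contradicts Lemma \ref{lem:pairs}.
\end{proof}

As $\Sigma$ is normal, we can regard $\mathcal{A}(4)$ as a subsheaf of $\omega_\Sigma(4)=\OO_\Sigma(s)$. The elements of $T_B$ then become the derivatives of the equation of $\Sigma$ along $B$. Let $\mathcal{N}\subset\mathcal{A}(4)$ be the subsheaf that they generate, and put $\mathcal{E}=\mathcal{A}/\mathcal{N}(-4)$.

\begin{lemma}\label{lem:finite}
The sheaf $\mathcal{E}$ has finite support, and $H^0(\mathcal{A}(j))\to H^0(\mathcal{E}(j))$ is surjective for all $j\geq0$.
\end{lemma}

\begin{proof}
Let $E_j$ be the image of this map. The space $E_4$ generates $\mathcal{E}(4)$, and $E_4=QE_0$ by \eqref{eq:max}. Hence the support of $\mathcal{E}$ misses $S$ and is finite, and $E_0$ generates $\mathcal{E}$.

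Choose a linear form $\ell$ that does not vanish on the support. We have $\ell E_j\subset E_{j+1}$ and $\dim E_4=\dim E_0$, so $E_1=\ell E_0$. Thus $E_0$ is stable under multiplication by $\ell'/\ell$ for every linear form $\ell'$. It is therefore a submodule of $H^0(\mathcal{E})$, and since it generates, $E_0=H^0(\mathcal{E})$. Multiplication by $\ell^j$ gives the claim for all $j\ge 0$.
\end{proof}

It remains to show that $q=0$. By Lemma \ref{lem:finite} and \eqref{eq:van} we have $H^1(\mathcal{N}(-2))=0$. A general plane section $Y$ of $\Sigma$ is a smooth plane curve, and it follows that
\begin{equation}\label{eq:onto}
 H^0(\mathcal{N}(-1))\longrightarrow H^0(\OO_Y(s-1))\quad\text{is surjective.}
\end{equation}

The image of $f_*N_f\to\mathcal{A}(4)$ contains $\mathcal{N}$, and its kernel has finite support. Hence every $\eta\in H^0(\mathcal{N})$ lifts to $H^0(N_f)$. Choose a lift, and let $\theta\in H^1(T_X)$ be its coboundary. Let $\partial_Y:H^0(\OO_Y(s))\to H^1(T_Y)$ be the Kodaira--Spencer map of the plane curve $Y$. The normal sequence of $Y$ in its plane maps to the restriction of the normal sequence of $f$. So for every $\xi\in H^0(\Omega^1_X)$,
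\begin{equation}\label{eq:ivhs}
 (\xi\cdot\theta)|_Y=\xi|_Y\cdot\partial_Y(\eta|_Y)\quad\text{in }H^1(\OO_Y).
\end{equation}
The map $H^1(\OO_X)\to H^1(\OO_Y)$ is injective by \eqref{eq:van} and Serre duality. By conjugation, so is $H^0(\Omega_X^1)\to H^0(K_Y)$.

Take $\eta=\ell'\eta'$, where $\eta'\in H^0(\mathcal{N}(-1))$ and $\ell'$ is a general linear form. Applying \eqref{eq:ivhs} to the plane section $\ell'=0$, we get $\xi\cdot\theta=0$. Applying it to $Y$, we then get $\xi|_Y\cdot\partial_Y(\eta|_Y)=0$. By \eqref{eq:onto}, such sections $\eta|_Y$ span $H^0(\OO_Y(s))$.

Let $J$ be the Jacobian ring of the equation of $Y$. By Griffiths' theorem, the pairing $H^0(K_Y)\times H^0(\OO_Y(s))\to H^1(\OO_Y)$ is, up to a non-zero constant, induced by the multiplication $J_{s-3}\times J_s\to J_{2s-3}$. By Macaulay's theorem, the pairing $J_{s-3}\times J_{2s-3}\to J_{3s-6}$ is perfect. For both results see \cite[Chapter 6]{Voi03}. The element $\xi|_Y\in J_{s-3}$ is killed by $J_s$, hence by $J_{2s-3}$, since $s\ge3$. So $\xi|_Y=0$, and therefore $\xi=0$. Thus $q=0$. This completes Step III and the proof of Theorem B. \qed

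\section{Applications and remarks on the relation between Theorem A and Theorem B}\label{sec:remarks}

Theorem A follows from Theorem B and the maximal rank theorem in $\PP^3$ \cite{BE87}. Indeed, the component in Theorem A is generically reduced of dimension $4d$. Suppose that $m(\HH)<2d$, and put $s=s(\HH)$. Theorem B gives $d\geq s^2+1$, and maximal rank gives $sd+1-g<\binom{s+3}{3}$. Since $3g\le4d-12$, we obtain
\[
 \Big(s-\frac43\Big)d+6\leq\binom{s+3}{3}.
\]
This is impossible for $s\geq3$. For $s=2$ it leaves only $(d,g)=(5,2)$ and $(6,4)$. These curves lie on quadrics, and \eqref{eq:main} gives $m(\HH)=9$.

Steps II and III apply to any family of surfaces that carries $\HH$, whether or not it comes from Step I. This gives a second form of the criterion.

\begin{cor}\label{cor:surface}
Suppose that the general curve $C$ of a component $\HH$ of $\mathcal{I}_{d,g,3}$ lies on an integral surface $\Sigma$, with $C\not\subset\Sing\Sigma$ and
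\[
 2d\geq6s+4\pi-3-q .
\]
If $\Sigma$ is not normal, or if $q>0$, then $\HH$ is non-reduced.
\end{cor}

\begin{proof}
The conditions on $(C,\Sigma)$ are constructible, so some irreducible family of such surfaces carries $\HH$. Step II gives $v+\varepsilon\geq\nu$, and Step III gives $v<\nu$.
\end{proof}

For example, Gruson and Peskine \cite{GP82} found a non-reduced component of $\mathcal{I}_{13,18,3}$ whose general curve lies on a cubic with a double line. Such cubics depend on $13$ parameters and have $\nu=15$. Step II thus gives $\varepsilon\geq2$, with no computation of the normal bundle.

The next two applications rest on the following consequence of Theorem B.

\begin{prop}\label{prop:quot}
Let $C$ be a general curve of a generically reduced component $\HH$ of $\mathcal{I}_{d,g,3}$, and let $s=s(\HH)$. Let $N_C\to L$ be a surjection onto a line bundle with $h^0(L)<2d$. Then $d>s^2$, and $L$ is the image of the map $N_C\to\OO_C(s)$ given by the surface of degree $s$ through $C$. If $s\geq3$, then $H^0(L(-3))\neq0$.
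\end{prop}

\begin{proof}
Put $m=m(\HH)$. The space $H^0(N_C)$ maps onto the sum of the fibres of $L$ at $m$ general points. So $m\le h^0(L)<2d$, and Theorem B applies. The kernel of $N_C\to L$ has at least $4d-h^0(L)>m$ independent sections, so a non-zero one vanishes at $m$ general points. By \eqref{eq:tangent} this section lies in the kernel of $N_C\to\OO_C(s)$. The two kernels are saturated of rank one, so they coincide.

By Lemma \ref{lem:finite} we have $h^0(\mathcal{E})\le h^0(K_X)$. Hence
\[
 h^0(\mathcal{N}(-3))\geq h^0(K_X(1))-h^0(K_X)=\pi-q=\binom{s-1}{2}.
\]
Every tangent vector of $B$ lifts to $P$, so every element of $T_B$ restricts on $C$ to a section of $L\subset\OO_C(s)$. Therefore $\mathcal{N}$ maps into $L$. For $s\geq3$, a non-zero section of $\mathcal{N}(-3)$ is a form of degree $s-3$. It does not vanish identically on $C$, so it gives a non-zero section of $L(-3)$.
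\end{proof}

\begin{cor}\label{cor:stable}
Let $C$ be a general curve of a component $\HH$ of $\mathcal{I}_{d,g,3}$, let $s=s(\HH)$, and suppose that $H^1(N_C)=0$. If $d\le s^2$, then $m(\HH)=2d$ and $N_C$ is semistable. If $N_C$ is unstable, its destabilizing line subbundle is the kernel of $N_C\to\OO_C(s)$.
\end{cor}

\begin{proof}
The component is generically reduced of dimension $4d$, so the value of $m(\HH)$ follows from \eqref{eq:main}. A destabilizing quotient line bundle $L$ is non-special, and so $h^0(L)=\chi(L)<2d$. Now apply Proposition \ref{prop:quot}.
\end{proof}

\begin{cor}\label{cor:dim}
Let $\HH$ be a component of $\mathcal{I}_{d,g,3}$ with
\[
 \dim\HH>\max\{4d,\ 2d+g+1\}.
\]
Suppose that some smooth curve $C$ of $\HH$ lies on no quadric and has $H^1(\OO_C(3))=0$. Then $\HH$ is non-reduced.
\end{cor}

\begin{proof}
By semicontinuity we may take $C$ general. Suppose that $\varepsilon(\HH)=0$. Then
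\[
 h:=h^0(N_C(-4))=h^1(N_C)=\dim\HH-4d>0 .
\]
The determinant of $N_C(-4)$ is $K_C(-4)$, which has no sections. So all sections of $N_C(-4)$ lie in one line subbundle $G$, and $L=N_C/G(4)\cong K_C\otimes G^{-1}$. The bundle $L$ has sections, because $N_C$ is globally generated. By Clifford's theorem,
\[
 h^0(L)\le g+1-h<2d .
\]
Proposition \ref{prop:quot} gives $H^0(L(-3))\ne0$. As $G$ is effective, $H^0(K_C(-3))\neq0$, contrary to the hypothesis.
\end{proof}

To illustrate Corollary \ref{cor:dim}, fix integers $a\geq3$ and $b\geq2a-4$. Let $X\subset\PP^{a+1}$ be a balanced rational normal scroll of degree $a$, with hyperplane class $H$ and ruling $\mathfrak f$. A smooth curve $C\in|4H+b\mathfrak f|$ has
\[
 d=4a+b,\qquad g=6a+3b-3 .
\]
It satisfies $H^1(\OO_C(3))=0$, because $H^1(X,3H)=H^2(X,-H-b\mathfrak f)=0$. Project $X$ generically to $\PP^3$. The rulings are $4$-secant lines of $C$, so $C$ lies on no quadric.

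The projected scrolls depend on $4a+1$ parameters, and $\dim|C|=10a+5b+4$. By the trisecant lemma, a curve arises from only finitely many such scrolls. So the curves form a family of dimension $14a+5b+5=2d+g+8$, which exceeds $4d$. Every component of $\mathcal{I}_{d,g,3}$ that contains this family is therefore non-reduced.

\begin{remark}
Equality occurs in \eqref{eq:main} with $d=s^2+1$, so the condition $d\le s^2$ in Theorem B cannot be weakened to $d\le s^2+1$. For $s=2,3,4$, take a smooth surface of degree $s$ containing a line $\Lambda$, and a smooth curve in $|sH+\Lambda|$. This curve is arithmetically Cohen--Macaulay. By \cite{Ell75} it is a smooth point of the Hilbert scheme, and nearby curves have the same Hilbert function. The surfaces of degree $s$ containing them depend on at most $9$, $19$ and $33$ parameters respectively, the last by the Noether--Lefschetz theorem. Thus $m(\HH)=2s^2+1=2d-1$.
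\end{remark}

\begin{remark}\label{rem:limits}
Theorem B does not characterize non-reduced components. The general curve of Mumford's component lies on a general cubic, so $m=19$ and the conclusion of (iii) holds, although $\varepsilon=1$. The restriction to $\PP^3$ is also essential. Corollary \ref{cor:surface} applies to curves of large degree on any cone of degree at least $3$ in $\PP^3$. In higher-dimensional projective spaces, by contrast, multiple covers lying on cones over irrational curves can fill generically reduced components \cite{CIK21,FS21}.
\end{remark}

\end{document}
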